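\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Dynamic Subgraph Connectivity: Clusters Instead of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In {\bf subgraph connectivity}, the vertices of a graph with $m$ edges are
switched on and off, and a query asks whether two vertices are joined by a
path of vertices that are on. Chan, P\u{a}tra\c{s}cu, and Roditty
[FOCS'08] solved this problem with $\Ot(m^{2/3})$ amortized update time,
$\Ot(m^{1/3})$ query time, and $\Ot(m^{4/3})$ preprocessing time.

\smallskip

We give a simpler proof of their theorem. It rests on one rule, \emph{merge
any two small clusters that touch}, and one count, \emph{whatever has been
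created has been destroyed or still exists}. There is no periodic
rebuilding and no decremental data structure. Nor do we need polylogarithmic
dynamic connectivity as a black box: the algorithm is deterministic, uses
only arrays and linked lists, and is proved here from scratch.
\end{abstract}

\section{Introduction}

Connectivity in an undirected graph can be maintained in polylogarithmic
amortized time per edge update~\cite{HLT}. The failure or recovery of a
vertex is harder to handle, since it affects all the incident edges at once.

\paragraph{Subgraph connectivity.}
We are given a graph $G=(V,E)$ with $m$ edges and a set $S\subseteq V$ of
\emph{active} vertices. An update adds a vertex to $S$ or removes one. A
query asks whether two active vertices are connected in the induced subgraph
$G[S]$. The main theorem of Chan, P\u{a}tra\c{s}cu, and
Roditty~\cite[Theorem~1]{CPR} gives amortized update time%
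\footnote{$\Ot(\cdot)$ suppresses polylogarithmic factors. Since bounds are
in terms of $m$, we assume that $G$ has no isolated vertices.}
$\Ot(m^{2/3})$ and query time $\Ot(m^{1/3})$, after $\Ot(m^{4/3})$
preprocessing.

Their structure is rebuilt in phases. During a phase, recently activated
vertices are kept apart from older ones, and a decremental connectivity
structure follows the components of the older ones. Much of the proof
concerns the splitting of these components. Light and heavy components are
treated separately, and the heavy ones need two charging arguments: one for
the smaller pieces of a split, and one for pieces that become light. A
second, fully dynamic connectivity structure runs on an intermediate graph
with three kinds of edges.

\paragraph{Our result.}
We prove the same theorem, with amortized update time $O(m^{2/3}\lg m)$,
worst-case query time $O(m^{1/3})$, and preprocessing time
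$O(m^{4/3}\lg m)$. Two observations make the proof simpler.

First, the components need not be known. It is enough to grow connected
\emph{clusters} greedily, and to stop growing a cluster once its total
degree exceeds $m^{1/3}$. When a cluster loses a vertex, we do not ask how
it splits. We break it into single vertices and let the greedy rule run
again. An update thus destroys at most one cluster, of bounded size, and
this fact is the whole amortization. The phases, the distinction between old
and new vertices, the decremental structure, and the analysis of splits all
disappear.

Second, the intermediate graph now has only $O(m^{2/3})$ nodes, so we can
afford to visit all of them after every update. With that much time,
connectivity under edge updates takes a four-line loop
(Lemma~\ref{batch}). A reader willing to use~\cite{HLT} as a black box, as
\cite{CPR} does, can skip the proof of the lemma at the price of a
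logarithmic factor.

\section{Related Work}

\paragraph{Vertex updates.}
Frigioni and Italiano~\cite{FI} introduced the problem and treated planar
graphs. Chan~\cite{Chan} obtained update time $O(m^{0.94})$ in general graphs
by fast matrix multiplication. To our knowledge, the argument of~\cite{CPR}
has remained the simplest route to $\Ot(m^{2/3})$, while later work has
pursued other guarantees. Duan~\cite{Duan} achieved the same update and
query times in linear space. Known worst-case update bounds include
$\Ot(m^{4/5})$~\cite{Duan} and, with randomization,
$\Ot(m^{3/4})$~\cite{DZ}. Jin and Xu~\cite{JX} showed that, under the
combinatorial 4-clique hypothesis, no combinatorial structure with
polynomial preprocessing and $O(m^{1-\eps})$ query time beats the
exponent~$2/3$.

\paragraph{Ideas we borrow.}
From~\cite{CPR} we keep the threshold on total degree, and the idea of
replacing a light connected set by a clique on its neighbors, recorded in a
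table of counters. Duan and Zhang~\cite{DZ} also avoid phases, classifying
vertices by degree and keeping counters for inactive vertices of high
degree; they maintain the full components of the low-degree vertices.
Connected clusters of bounded size, merged until no adjacent pair can be
combined, go back to Frederickson's work on edge updates~\cite{F85,F97},
where degrees can be made constant. A related maximality condition appears
in~\cite{DDKLSW}. Our contribution is to observe that greedy clustering can
take over the whole task of maintaining components under vertex updates.

The edge levels and the size invariant in Lemma~\ref{batch} are due to Holm,
de Lichtenberg, and Thorup~\cite{HLT}. Wulff-Nilsen~\cite{WN} showed that
they can be used without spanning forests. The lemma is what remains of
their method when one may spend linear time per batch of updates.

\section{Dynamic Subgraph Connectivity without Rebuilding}

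\subsection{Edge updates in batches}

We begin with the one tool that we need. Graphs here have no loops, and an
edge to be deleted is specified by a pointer.

\begin{lemma}\label{batch}
Let $H$ be a graph on $N\ge 2$ nodes, initially without edges. We can
process $a$ edge insertions and deletions, interleaved with $r\ge 1$
requests to label every node by its connected component, in total time
$O((a+rN)\lg N)$.
\end{lemma}

\begin{proof}
Every edge has a \emph{level} between $0$ and $L=\lceil\lg N\rceil$, and new
edges get level $L$. Each node keeps one list of incident edges per level.
Let $H_i$ consist of all nodes and the edges of level at most $i$. The
invariant is that \emph{every component of $H_i$ has at most $2^i$ nodes}.
Insertions and deletions take constant time and preserve it.

\paragraph{Labeling.}
Start with the partition of the nodes into singletons, and write $[x]$ for
the current class of $x$.
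\begin{tabbing}
\qquad\=\qquad\=\qquad\=\kill
\>for each round $i=1,\ldots,L$, and for each node $x$ in turn:\\
\>\>while $|[x]|\le 2^{i-1}$ and $x$ has an edge $xy$ of level $i$:\\
\>\>\>unite $[x]$ and $[y]$, if they differ;\\
\>\>\>if still $|[x]|\le 2^{i-1}$, lower $xy$ to level $i-1$.
\end{tabbing}

\paragraph{Justification.}
We show by induction that after round $i$ the classes are the components
of $H_i$. For $i=0$ this follows from the invariant, and $H_L=H$.

Round $i$ alters only $H_{i-1}$. Throughout the round, every edge of
$H_{i-1}$ lies inside a class, and every class lies inside a component of
$H_i$. So when $xy$ is lowered, its component in $H_{i-1}$ is contained in
$[x]$, and the invariant survives. Suppose that after the round some edge
$xy$ of $H_i$ joins two different classes. Its level is $i$, so the loops
for $x$ and for $y$ each stopped at a class of more than $2^{i-1}$ nodes.
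Then their common component in $H_i$ has more than $2^i$ nodes, a
contradiction.

\paragraph{Cost.}
We unite two classes by relabeling the smaller one, which takes $O(N\lg N)$
time per request. A request runs $NL$ while-loops. In each of them, every
iteration except possibly the last lowers an edge, and an edge is lowered at
most $L$ times after its insertion.
\end{proof}

\subsection{Putting it together}

\begin{theorem}\label{main}
Dynamic subgraph connectivity in a graph with $m$ edges has a deterministic
solution with amortized update time $O(m^{2/3}\lg m)$, worst-case query time
$O(m^{1/3})$, and preprocessing time $O(m^{4/3}\lg m)$.%
\footnote{That is, preprocessing and the first $t$ updates together take
$O((m^{4/3}+tm^{2/3})\lg m)$ time, for every $t\ge0$. The bound
of~\cite{CPR} is amortized in the same sense.}
\end{theorem}

\begin{proof}
Let $\Delta=\lceil m^{1/3}\rceil$ and $N=\lceil 2m/\Delta\rceil$. A vertex is
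\emph{heavy} if its degree in $G$ exceeds $\Delta$, and \emph{light}
otherwise. The \emph{volume} $\vol(K)$ of a vertex set $K$ is the sum of its
degrees in $G$. These notions do not depend on $S$.

\paragraph{The data structure.}
\begin{itemize}
\item
The active light vertices are partitioned into \emph{clusters}, each
inducing a connected subgraph and having volume at most $2\Delta$. A cluster
stores its vertices and its volume, and its vertices point to it. A cluster
is \emph{small} if its volume is at most $\Delta$, and \emph{large}
otherwise. We require that
\begin{equation}\tag{$*$}\label{inv}
\text{no edge of $G$ joins two different small clusters.}
\end{equation}

\item
The \emph{neighbor list} of a cluster $K$ is the concatenation of the
adjacency lists in $G$ of its vertices. It has $\vol(K)$ entries, which may
repeat, be inactive, or lie in $K$. Each unordered pair of positions in this
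list defines a \emph{shortcut} between the vertices found there. A
\emph{link} is a shortcut or an edge of $G$. Shortcuts are only counted,
never stored.

\item
A \emph{hub} is a large cluster or a single heavy vertex, active or not.
Hubs are disjoint and have volume above $\Delta$, so we can index them by
$1,\ldots,N$, reusing free indices. For distinct hubs $A$ and $B$, a
symmetric table holds the number $C[A,B]$ of links between $A$ and $B$.

\item
The graph $H$ has an edge $AB$ whenever $C[A,B]>0$ and both hubs are active
(contained in $S$). We keep $H$ in the structure of Lemma~\ref{batch}, with
pointers to its edges stored in the table. A change to a counter causes at
most one edge update. We request labels at the end of each vertex update.
\end{itemize}

\paragraph{Justification.}
Two active hubs are connected in $H$ if and only if they are connected in
$G[S]$. Indeed, active hubs and clusters are connected in $G[S]$, and hence
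so are the two ends of any link whose ends are active. Conversely, take a
simple path in $G[S]$ between two hubs, and let $u,w$ be consecutive among
its vertices that lie in hubs. Any vertices between $u$ and $w$ lie in small
clusters, and by~\eqref{inv} they all lie in the same one. So an edge or a
shortcut joins $u$ and $w$, and their hubs are equal or adjacent in $H$.

\paragraph{Queries.}
If a query vertex lies in a small cluster $K$, we scan the neighbor list of
$K$ for an active vertex outside $K$. If there is none, then $K$ is a whole
component of $G[S]$, and we check whether it contains the other query
vertex. If there is one, it lies in a hub by~\eqref{inv}, and it takes the
place of the query vertex. Once both vertices lie in hubs, we compare
labels. The time is $O(\Delta)$.

\paragraph{Update of a heavy vertex.}
Clusters and counters do not change. We read the vertex's row of $C$ and
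make at most $N$ edge updates in $H$.

\paragraph{Update of a light vertex $v$.}
If $v$ is switched on, it becomes a singleton cluster. If $v$ is switched
off, we dissolve its cluster, and each of the other members becomes a
singleton cluster. Either way, only the at most $2\Delta$ edges incident to
the new singletons can violate~\eqref{inv}. We scan these edges once, and
whenever an edge joins two different small clusters, we merge the two. The
union is connected and has volume at most $2\Delta$. A merge creates no new
violation, so the scan restores~\eqref{inv}.

Along the way, we keep $C$ correct by handling two kinds of events, one at a
time.
\begin{enumerate}
\item[(a)]
\emph{A shortcut is created or destroyed.} We adjust at most one counter, in
$O(1)$ time. Dissolving a cluster destroys its shortcuts, and a new
singleton creates its own. Merging $K$ and $K'$ concatenates their neighbor
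lists, so it \emph{keeps all old shortcuts} and creates $\vol(K)\vol(K')$ new
ones. These also pay for updating the vertex lists and pointers of the two
clusters.

\item[(b)]
\emph{A large cluster $A$ is created or destroyed.} Just after its creation,
or just before its destruction, we fill in or erase its row of $C$ by
listing the links with an end in $A$. To do so, take each edge $ux$ with
$u\in A$. It is itself a link. If $x$ lies in a cluster, it also contributes
an entry $u$ to that cluster's neighbor list, which we pair with each of the
fewer than $2\Delta$ other entries. Every link from $A$ to another hub is
listed exactly once, and the time is $O(\vol(A)\Delta)=O(\Delta^2)$.
\end{enumerate}

\paragraph{Preprocessing.}
We begin with all light vertices off, and build $C$ and $H$ from the edges
between heavy vertices. We then switch on the initially active light
vertices one by one, and request labels only once, at the end. Apart from
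events (a) and (b) and this request, the cost is $O(N^2+m)$.

\paragraph{Finale.}
Consider the preprocessing and the first $t$ updates. Merges destroy neither
shortcuts nor large clusters, and at most $t$ clusters are dissolved. So at
most $2t\Delta^2$ shortcuts and $t$ large clusters are destroyed. At the
end, there are at most $\sum_K\vol(K)^2/2\le 2m\Delta$ shortcuts and at most
$N$ large clusters. Whatever has been created has been destroyed or still
exists. Hence all events together cost
\[
O(m\Delta+t\Delta^2)\;+\;O(N+t)\cdot\Delta^2\;=\;O(m^{4/3}+tm^{2/3}).
\]
The other work outside Lemma~\ref{batch} is $O(N^2+m+t(N+\Delta))$, which is
within the same bound. This bound therefore also covers the number of edge
updates in $H$. Lemma~\ref{batch} with $r=t+1$ gives total time
$O((m^{4/3}+tm^{2/3})\lg m)$.
\end{proof}

\section{Open Problems}

Our structure takes $O(m^{4/3})$ space, like that of~\cite{CPR}. Is there an
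equally short proof of Duan's linear-space bound~\cite{Duan}?

Edge updates can now be handled in polylogarithmic worst-case
time~\cite{MPY}, but this alone does not remove our amortization: one vertex
update can cause $\Theta(\Delta)$ merges, each creating $\Theta(\Delta^2)$
shortcuts. Can a better choice of clusters give $\Ot(m^{2/3})$ time in the
worst case?

Finally, the result of~\cite{CPR} on axis-parallel boxes is a consequence of
the theorem proved here. Their results on general geometric objects use a
variant whose update time depends on the degree of the switched vertex. We
have not reproved that variant, and it would be interesting to obtain it
from clusters as well.

\end{document}
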